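\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\NPPC}{\mathrm{NPPC}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{On Additive Energy and Exceptional Sets for\\
Poissonian Pair Correlations: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_N$ consist of the first $N$ terms of a strictly increasing sequence
$(a_n)_n$ of positive integers. Lachmann and Technau proved that if the
additive energy $E(A_N)$ is not $o(N^3)$, then for almost every $\alpha$ the
sequence $(\alpha a_n)_n$ fails to have Poissonian pair correlations modulo
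$1$. Larcher and Stockinger extended this to every $\alpha$, using the
theorems of Balog--Szemer\'edi--Gowers and Freiman. We obtain the result for
every $\alpha$ from one application of the Cauchy--Schwarz inequality. We
also give a short proof of the second main theorem of Lachmann and Technau,
on sequences with prescribed energy and a large exceptional set. It rests on
the independence of binary digits, and the exceptional set it produces always
has Hausdorff dimension $1$.
\end{abstract}

\section{Introduction}

Uniform distribution modulo $1$ concerns intervals of fixed length. Pair
correlations examine the first $N$ terms of a sequence on the much finer
scale $1/N$, and their metric theory goes back to Rudnick and Sarnak
\cite{RS}. Throughout, $(a_n)_n$ is a strictly increasing sequence of
positive integers and $A_N:=\{a_1,\dots,a_N\}$. We write $\langle x\rangle$
for the fractional part of $x$, and $\|x\|$ for its distance from
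$\mathbb Z$.

\begin{defn}
For $\alpha\in\mathbb R$ and $s\ge0$, put
\[
R_N(s):=R_N(s,\alpha):=\frac1N\#\Bigl\{1\le i\ne j\le N:\
\|\alpha(a_i-a_j)\|\le\frac sN\Bigr\}.
\]
The sequence $(\langle\alpha a_n\rangle)_n$ has \emph{Poissonian pair
correlations} (PPC) if $R_N(s)\to2s$ as $N\to\infty$ for every $s\ge0$. The
\emph{exceptional set} $\NPPC((a_n)_n)$ consists of the $\alpha\in(0,1)$ for
which this fails. If it is a null set, then $(a_n)_n$ has \emph{metric PPC}.
\end{defn}

The additive energy $E(A)$ of a finite set $A\subset\mathbb Z$ is the number
of solutions of $a+b=c+d$ in $A$, so that $N^2\le E(A_N)\le N^3$. For
positive functions $u,v$, we write $u\ll v$ for $u=\OO(v)$, and $u=\Theta(v)$
for $u\ll v\ll u$, while $u=\Omega(v)$ means $\limsup u/v>0$.

Aistleitner, Larcher and Lewko \cite{ALL} showed that
$E(A_N)\ll N^{3-\varepsilon}$, for some $\varepsilon>0$, guarantees metric
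PPC. In an appendix to their paper, Bourgain proved that the exceptional set
has positive measure if $E(A_N)=\Omega(N^3)$, and that $E(A_N)=o(N^3)$ does
not suffice for metric PPC. Walker \cite{W} then showed that the primes,
whose energy is $\Theta(N^3/\log N)$, do not have metric PPC. Lachmann and
Technau strengthened these negative results in two theorems, the first of
which is the following.

\begin{thmA}[{Lachmann, Technau \cite[Thm.~1]{LT}}]
If $E(A_N)=\Omega(N^3)$, then almost every $\alpha\in(0,1)$ belongs to
$\NPPC((a_n)_n)$.
\end{thmA}

They asked whether any $\alpha$ escapes, and Larcher and Stockinger \cite{LS}
showed that none does. Our first aim is a short proof of this strongest form
of Theorem~A.

\begin{thm}\label{thm:one}
If $(\langle\alpha a_n\rangle)_n$ has PPC for some $\alpha\in\mathbb R$, then
$E(A_N)=o(N^3)$. In particular, $E(A_N)=\Omega(N^3)$ implies
$\NPPC((a_n)_n)=(0,1)$.
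\end{thm}

The proof in \cite{LT} combines the Balog--Szemer\'edi--Gowers theorem with
an inductive construction of quasi-independent sets. The proof in \cite{LS},
which is the closest to ours, uses the same theorem and Freiman's theorem to
pass to a generalized arithmetic progression. It then selects many popular
differences, finds several whose multiples by $\alpha$ lie in one short arc,
and finds two among these whose representations overlap substantially. The
outcome is a jump of $R_N$ that is incompatible with PPC. We keep from
\cite{LS} the observation that PPC forbids such jumps. Both structure
theorems and all three selections are replaced by one inequality,
Lemma~\ref{lem:local}.

The second theorem of \cite{LT} concerns smaller energies, and involves the
series
\begin{equation}\label{eq:series}
\sum_{n\ge1}\frac1{nf(n)}
\end{equation}
and the following strong failure of PPC:
\begin{equation}\label{eq:blowup}
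\limsup_{N\to\infty}R_N(s,\alpha)=\infty\qquad\text{for every }s>0.
\end{equation}

\begin{thmB}[{Lachmann, Technau \cite[Thm.~2]{LT}; see the remark below}]
Let $f>2$ increase to infinity, with $f(x)\ll x^{1/3}(\log x)^{-7/3}$. Some
sequence $(a_n)_n$ with $E(A_N)=\Theta(N^3/f(N))$ has the following
properties. If \eqref{eq:series} diverges, then almost every $\alpha$
satisfies \eqref{eq:blowup}. If \eqref{eq:series} converges and
$\limsup_{x\to\infty}f(2x)/f(x)<2$, then the Hausdorff dimension of
$\NPPC((a_n)_n)$ is at least $1/(1+\kappa)$, where
$\kappa:=\liminf_{x\to\infty}\log f(x)/\log x$.
\end{thmB}

\begin{rem}
A regularity condition has to be understood here; compare the remark after
\cite[Thm.~1.2]{R}. Since $E(A_N)$ increases with $N$, no sequence at all has
energy $\Theta(N^3/f(N))$ unless
\begin{equation}\label{eq:regular}
\frac{N^3}{f(N)}=\Theta(g(N)),\qquad\text{where}\quad
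g(N):=\min_{M\in\mathbb N,\ M\ge N}\frac{M^3}{f(M)}.
\end{equation}
This fails if $f(N+1)/f(N)$ is unbounded, which can happen however slowly $f$
grows. It holds if $f(2N)\le8f(N)$ for all large $N$, because then
$f(M)\le8(M/N)^3f(N)$ for large $N$ and all $M\ge N$. In particular, it is
automatic in the convergence part of Theorem~B.
\end{rem}

Working with $g$, we need no regularity assumption.

\begin{thm}\label{thm:two}
Let $f:\mathbb N\to[1,\infty)$ be non-decreasing with $f(N)\ll N$. There is a
strictly increasing sequence $(a_n)_n$ of positive integers with
$E(A_N)=\Theta(g(N))$ such that the set of $\alpha\in(0,1)$ satisfying
\eqref{eq:blowup}
\begin{itemize}
\item[(i)] has full Lebesgue measure if \eqref{eq:series} diverges;
\item[(ii)] has Hausdorff dimension $1$ in every case.
\end{itemize}
\end{thm}

\begin{cor}
If $f$ also satisfies \eqref{eq:regular}, then Theorem~\ref{thm:two} holds
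with $E(A_N)=\Theta(N^3/f(N))$. Thus Theorem~B holds whenever a sequence with
the stated energy exists at all, and its bound $1/(1+\kappa)$ can be replaced
by $1$.
\end{cor}

The proof of Theorem~B in \cite{LT} uses optimal regular systems and a
Khintchine-type theorem of Beresnevich. Ram\'irez \cite{R} gave a simpler
argument in the divergence case. It uses Bourgain's random blocks, together
with his lemma on their difference sets, and yields an exceptional set of
positive measure. From \cite{LT} we take the mixture of arithmetic and
geometric progressions, as well as the use of multiples of a good
denominator. From \cite{R} we take the idea of decoupling the blocks by
dilating them by large powers of a fixed integer. Our sequence is explicit
and the relevant events are exactly independent, so the ordinary
Borel--Cantelli lemma gives full measure.

\section{First main theorem}

The argument has two parts. For any $\alpha$, the differences $d$ with
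$\|d\alpha\|\le s/N$ carry at least a proportion of about $s/N$ of the
energy. Under PPC, the non-zero ones among them contribute only $o(N^2)$,
while $d=0$ contributes $N^2$. Hence $E(A_N)$ is at most about $N^3/s$, and
$s$ is arbitrary.

\subsection{Preliminaries}

For a finite set $A\subset\mathbb Z$, let
$r(d):=\#\{(a,b)\in A^2:\ a-b=d\}$, so that $E(A)=\sum_d r(d)^2$. The next
lemma uses a standard symmetry of the energy (cf.\ \cite[Sec.~2.3]{TV}): the
equations $a-b=a'-b'$ and $a-a'=b-b'$ are equivalent.

\begin{lem}\label{lem:local}
For every $\alpha\in\mathbb R$ and every integer $M\ge1$,
\[
E(A)\le M\sum_{d:\ \|d\alpha\|\le1/M}r(d)^2 .
\]
\end{lem}

\begin{proof}
Split $A$ into the classes
$B_i:=\{a\in A:\ i-1\le M\langle\alpha a\rangle<i\}$, $1\le i\le M$, and let
$r_i(h):=\#\{(a,b)\in B_i\times A:\ a-b=h\}$. By the Cauchy--Schwarz
inequality,
\[
E(A)=\sum_h\Bigl(\sum_{i=1}^Mr_i(h)\Bigr)^2\le M\sum_{i=1}^M\sum_hr_i(h)^2 .
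\]
The double sum counts the solutions of $a-b=a'-b'$ in $A$ with $a,a'$ in the
same class. For such a solution, $d:=a-a'=b-b'$ satisfies
$\|d\alpha\|\le1/M$, and each $d$ arises from at most $r(d)^2$ solutions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Suppose that $(\langle\alpha a_n\rangle)_n$ has PPC, and fix $s>0$. With $r$
formed from $A=A_N$, we have
\[
R_N(t)=\frac1N\sum_{d\ne0:\ \|d\alpha\|\le t/N}r(d).
\]
These functions are non-decreasing and their limit $2t$ is continuous, so the
convergence is uniform on $[0,s]$, that is,\footnote{By monotonicity,
$\Delta_N\le2s/J+\max_{0\le j\le J}|R_N(js/J)-2js/J|$ for every integer
$J\ge1$.}
\[
\Delta_N:=\sup_{0\le t\le s}|R_N(t)-2t|\longrightarrow0 .
\]
If $d\ne0$ and $t:=N\|d\alpha\|\le s$, then $R_N$ jumps by at least $r(d)/N$
at $t$, where we put $R_N(0-):=0$. No jump in $[0,s]$ exceeds $2\Delta_N$, so
$r(d)\le2\Delta_NN$. Now apply Lemma~\ref{lem:local} with
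$M=\lceil N/s\rceil$. Since $1/M\le s/N$ and $r(0)=N$, it gives
\begin{equation}\label{eq:main}
E(A_N)\le\Bigl\lceil\frac Ns\Bigr\rceil N^2\bigl(1+2\Delta_NR_N(s)\bigr).
\end{equation}
As $\Delta_NR_N(s)\to0$, we obtain $\limsup_{N\to\infty}E(A_N)/N^3\le1/s$.
Letting $s\to\infty$ finishes the proof.\qed

\section{Second main theorem}

We start from the sequence $(2^n)_n$ and, for each $k\ge0$, overwrite $2^k$
consecutive terms by an arithmetic progression. Such a progression has energy
about $8^k$, so we place it at the index
\[
N_k:=\max\{N\in\mathbb N:\ N^3/f(N)\le8^k\}.
\]
The maximum exists because $f(1)\ge1$ and $N^3/f(N)\gg N^2$. The latter bound
and $f(2N_k)\ge f(N_k)$ give
\begin{equation}\label{eq:Nk}
N_{k+1}\ge2N_k,\qquad 2^k\le N_k\ll2^{3k/2}.
\end{equation}
In particular, $N_k+2^k\le2N_k\le N_{k+1}$, and we may define
\[
a_n:=\begin{cases}
(n-N_k+1)\,2^{N_k}&\text{if }N_k\le n<N_k+2^k\text{ for some }k\ge0,\\
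2^n&\text{otherwise.}
\end{cases}
\]
We always have $a_n\le2^n$, and $a_{n+1}$ either equals $2^{n+1}$ or follows
$a_n$ in one of the progressions. So the sequence is strictly increasing. Its
$k$-th progression is
\[
P_k:=\{2^{N_k}i:\ 1\le i\le2^k\}\subseteq A_{2N_k}.
\]

\subsection{Preliminaries}

We first determine the energy.

\begin{prop}\label{prop:energy}
The sequence above satisfies $E(A_N)=\Theta(g(N))$.
\end{prop}

\begin{proof}
Let $N_k<N\le N_{k+1}$ with $k\ge1$. Then $8^k<g(N)\le8^{k+1}$ by the
definition of $N_k$ and $N_{k+1}$. Moreover,
\[
P_{k-1}\subseteq A_N\subseteq G\cup P_0\cup\dots\cup P_k,
\qquad G:=\{2,4,\dots,2^N\}.
\]
A progression of length $L$ has energy
$\sum_{|d|<L}(L-|d|)^2=\Theta(L^3)$, so $E(A_N)\gg8^k$. A sum of two powers
of $2$ determines its summands up to order, so $E(G)\le2N^2\ll8^k$ by
\eqref{eq:Nk}. Finally, $E(X)^{1/4}$ is monotone in $X$ and equals the
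$L^4[0,1]$-norm of $t\mapsto\sum_{x\in X}e^{2\pi ixt}$, so it is subadditive
under unions. Hence
\[
E(A_N)^{1/4}\ll8^{k/4}+\sum_{j\le k}8^{j/4}\ll8^{k/4}.\qedhere
\]
\end{proof}

Next, a good rational approximation to $\langle2^{N_k}\alpha\rangle$ makes
the points of $\alpha P_k$ cluster modulo $1$. From now on we abbreviate
$L:=2^k$ and $N:=2N_k$. By \eqref{eq:Nk}, we have $L\le N$, and
$L^2/N\to\infty$ as $k\to\infty$.

\begin{lem}\label{lem:cluster}
If $|\langle2^{N_k}\alpha\rangle-p/q|\le s/(LN)$ for integers $p$ and
$q\ge1$, then $R_N(s,\alpha)\ge L^2/(qN)-1$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, at least $L^2/q$ pairs
$(i,j)\in\{1,\dots,L\}^2$ satisfy $i\equiv j\pmod q$. For each of them
$(i-j)p/q$ is an integer, whence $\|(i-j)2^{N_k}\alpha\|\le s/N$. Only
$L\le N$ of these pairs have $i=j$, and $P_k\subseteq A_N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

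By Proposition~\ref{prop:energy}, only (i) and (ii) remain. Let $\lambda$
denote Lebesgue measure on $[0,1)$. Binary expansions are taken to contain
infinitely many zeros.

\medskip\noindent
(i) Fix an integer $K\ge1$. Put $Q:=L^2/(KN)$, and let $m$ be the least
integer with $2^m\ge KLN$. By \eqref{eq:Nk}, all large $k$ satisfy
\[
Q\ge1,\qquad m\le3k\le N_k\le4^k,
\]
and we consider only such $k$. Call an interval
$[u2^{-m},(u+1)2^{-m})$, with $u\in\{0,\dots,2^m-1\}$, \emph{marked} if it
contains a fraction with denominator at most $Q$. Let $S_k$ be the set of
$\alpha\in[0,1)$ for which $\langle2^{N_k}\alpha\rangle$ lies in a marked
interval. Lemma~\ref{lem:cluster} gives
\begin{equation}\label{eq:large}
R_{2N_k}(1/K,\alpha)\ge K-1\qquad\text{for }\alpha\in S_k.
\end{equation}

There are $\sum_{q\le Q}\varphi(q)\gg Q^2$ such fractions in $[0,1)$, see
\cite[Thm.~330]{HW}. Since $Q\le L\le N$, any two of them differ by at least
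$Q^{-2}\ge2^{-m}$, so they mark different intervals. The map
$\alpha\mapsto\langle2^{N_k}\alpha\rangle$ preserves $\lambda$, and
$L^3\ge N_k^3/f(N_k)$. Therefore
\[
\lambda(S_k)\gg\frac{Q^2}{KLN}=\frac{L^3}{K^3N^3}
\ge\frac1{8K^3f(N_k)}\ge\frac1{8K^3f(4^k)}.
\]
The terms of \eqref{eq:series} with $4^k\le n<4^{k+1}$ sum to at most
$3/f(4^k)$. So if \eqref{eq:series} diverges, then
$\sum_k\lambda(S_k)=\infty$.

Membership in $S_k$ depends only on the binary digits of $\alpha$ in the
positions $N_k+1,\dots,N_k+m$. These ranges are disjoint, because
$N_k+m\le2N_k\le N_{k+1}$. Thus the events $S_k$ are independent, and by the
second Borel--Cantelli lemma almost every $\alpha$ lies in infinitely many of
them. Almost every $\alpha$ does so for all $K$ simultaneously. Since
$R_N(s)\ge R_N(1/K)$ whenever $K\ge1/s$, the bound \eqref{eq:large} yields
\eqref{eq:blowup}.

\medskip\noindent
(ii) Let $Z$ be the set of $\alpha\in[0,1)$ whose binary digits in the
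positions $N_k+1,\dots,N_k+3k$ vanish for all $k\ge1$. For $\alpha\in Z$,
$s>0$ and large $k$, we have
$\langle2^{N_k}\alpha\rangle\le L^{-3}\le s/(LN)$. Lemma~\ref{lem:cluster}
with $p/q=0/1$ gives $R_N(s,\alpha)\ge L^2/N-1\to\infty$. So every
$\alpha\in Z$ satisfies \eqref{eq:blowup}.

The dimension of $Z$ follows from the usual mass distribution argument
(cf.\ \cite[Ch.~4]{F}). Choosing the unrestricted digits by independent fair
coin tosses defines a probability measure $\mu$ on $Z$. Since $N_k\ge2^k$,
only $\OO((\log n)^2)$ of the first $n\ge2$ digits are restricted. A
half-open dyadic interval of length $2^{-n}$ therefore has $\mu$-measure at
most $2^{-n+\OO((\log n)^2)}$, and any interval of length at most $2^{-n}$
meets at most two of these. For each fixed $\sigma\in(0,1)$, it follows that
$\mu(I)\ll_\sigma|I|^\sigma$ for all intervals $I$. Thus every countable
cover of $Z$ by intervals $I_j$ satisfies
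$\sum_j|I_j|^\sigma\gg_\sigma\sum_j\mu(I_j)\ge1$, and $Z$ has Hausdorff
dimension $1$.\qed

\paragraph*{Concluding remarks}

Section~2 never uses that the $a_n$ are integers or that they increase, so
Theorem~\ref{thm:one} holds for every sequence of distinct real numbers.
Inequality \eqref{eq:main} is valid for all $N$, $s>0$ and $\alpha$. It gives
no explicit rate in Theorem~\ref{thm:one}, because PPC prescribes no rate for
$\Delta_N$. Aistleitner, Lachmann and Technau \cite{ALT} constructed, for each
$\varepsilon>0$, a sequence with metric PPC and
$E(A_N)\gg N^3(\log N)^{-3/4-\varepsilon}$. They raised the following
question, which the arguments above do not decide.

\begin{problem}
Is $E(A_N)=\Theta(N^3/\log\log N)$ compatible with metric PPC?
\end{problem}

\end{document}
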